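# Tight Inapproximability for Autobidding Between First and Second Price

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the approximability of welfare maximization for autobidders with return-on-spend constraints under every monotone, scale-invariant payment rule between first and second price. The answer depends on one number, the fraction $\alpha$ of its bid that an uncontested winner pays. The price of anarchy is exactly $2/(1+\sqrt\alpha)$, and a simple learning rule approaches this factor in polynomial time. For every rule other than first price, any constant improvement is NP-hard, both for exact equilibria and for learning sequences that need not converge.

When every autobidder is guaranteed to win something, we prove a dichotomy: either the equilibrium multipliers are always unique, or beating the price of anarchy is NP-hard. For convex combinations of the two prices, the transition occurs at $\alpha=1/2$. Optimizing over learning sequences remains hard on both sides of it.

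For second price, we also raise the hardness factors that Anagnostides, Gemp, Piliouras, and Spendlove obtained for learning dynamics. The factor for welfare rises from $2e/(2e-1)$ to the optimal $2$, and the factor for revenue from $e/(e-1)$ to $n^{1-\epsilon}$. The latter gives polynomial inapproximability without the projection games conjecture.

## 1 Introduction

Much of online advertising is now bought by automated agents. An advertiser states a *return-on-spend (RoS)* target, and an autobidder tries to acquire as much value as the target allows [3]. The platform chooses the auction in which these agents meet, and it would like the resulting allocation to be efficient.

The two standard auctions behave very differently. Under first price and uniform bid scaling, every equilibrium is efficient [10]. Under second price, the *price of anarchy (PoA)* is $2$ [2]. Strengthening the APX-hardness of Li and Tang [15], Anagnostides, Gemp, Piliouras, and Spendlove [4] showed that approximating the best second-price equilibrium within $2-\epsilon$ is NP-hard. Thus no efficient selection procedure has a better guarantee than taking an arbitrary equilibrium.

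That work ends with two questions. What happens in other formats, particularly hybrids of first and second price? And can the gap between its lower bounds and the known guarantees for learning dynamics be closed? Both ask whether the agreement between the PoA and the computational threshold is special to second-price equilibria. We show that it extends to the whole range of payment rules, and to learning.

**Background.** There are $n$ autobidders and $k$ items. Autobidder $i$ has additive values $v_{ij}$, picks a multiplier $m_i\in[1,M]$, and bids $m_iv_{ij}$ on item $j$. The cap $M$ is part of the instance, as in [4, 15], and corresponds to the maximum-bid constraint of [18].

Each item goes to a highest bidder at a price $p(b_1,b_2)$ determined by the two highest bids. We allow every continuous, monotone, scale-invariant rule with $p(1,1)=1$, and we write $\alpha=p(1,0)$. Examples are the *$\alpha$-hybrid* $\alpha b_1+(1-\alpha)b_2$, the rule $\max\{\alpha b_1,b_2\}$, and all weighted power means of $b_1$ and $b_2$. First price is the only rule with $\alpha=1$.

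**RoS constraint.** After the usual normalization, an autobidder's spend may not exceed the value it obtains. In an *autobidding equilibrium*, this constraint is tight for everyone below the cap. A *paced sequence* is the dynamic counterpart. The constraint holds approximately on every prefix of rounds, and an autobidder that has accumulated a large surplus bids at the cap.

### 1.1 Our results

We begin with the guarantee that is available efficiently.

**Theorem 1.1.** *For every payment rule, the PoA is $2/(1+\sqrt\alpha)$. A decentralized learning rule produces, in polynomially many rounds, a paced sequence whose welfare is within a factor $2/(1+\sqrt\alpha)+\epsilon$ of the optimal allocation.*

Our main result is that this guarantee cannot be improved.

**Theorem 1.2.** *For every payment rule other than first price and every constant $\epsilon>0$, it is NP-hard to approximate the welfare of the best autobidding equilibrium within a factor $2/(1+\sqrt\alpha)-\epsilon$. The same holds for the best paced sequence.*

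One reduction proves both statements. In its YES case an exact equilibrium is nearly efficient. In its NO case no paced sequence does noticeably better than the PoA bound. The main theorem of [4] is the case $p=b_2$. For that rule we obtain the exact threshold $2-1/M$ for every fixed cap.

**Idle autobidders.** The standard definition lets an autobidder that wins nothing choose any losing multiplier. To remove this freedom, call an instance *idle-free* if every autobidder has an item that nobody else values.

**Theorem 1.3.** *Consider idle-free instances.*

1. *For every payment rule and rational cap $M\le1/\sqrt\alpha$, either the equilibrium multipliers are always unique, or beating the PoA is NP-hard. In the first case, a linear program turns any equilibrium into the best one.*
2. *For the $\alpha$-hybrid with rational $\alpha$, the first case occurs when $\alpha\ge1/2$ and the second when $\alpha<1/2$.*
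3. *For paced sequences, Theorem 1.2 remains true for every rule other than first price.*

So the hardness factor for selecting a hybrid equilibrium decreases continuously from $2$ to about $1.17$, and the hardness disappears at $\alpha=1/2$. Unique equilibrium multipliers do not make it easy to optimize over learning sequences.

**Second-price learning dynamics.** Paced sequences are incomparable with the dynamic notions of [4], so we also close the gaps under the definitions of that paper.

**Theorem 1.4.** *Under second price, it is NP-hard to approximate the welfare of the best responsive learning sequence within $2-\epsilon$. It is NP-hard to approximate the optimal revenue within $n^{1-\epsilon}$, both over equilibria and over sequences satisfying the time-average RoS constraints.*

The previous factors for sequences were $2e/(2e-1)$ and $e/(e-1)$. For equilibrium revenue, [4] proved a $\log^{\Omega(1)}(nk)$ factor, and a polynomial factor under the projection games conjecture.

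**Scope.** Our lower bounds apply to every rational cap $1<M\le1/\sqrt\alpha$, a range that includes or approaches the worst cap for the PoA. For much larger caps the threshold can be smaller (Remark 5.5), and we do not determine it. We assume uniform bid scaling throughout. Outside second price this is a restriction on the autobidders, as it is in [8, 12, 18].

### 1.2 Technical approach

We keep two ideas from [4, 15]. Autobidders pass information by setting one another's prices, and they do so on items of negligible value. The reduction of [4] also needs multipliers that swing from $1$ to $M\gg1$ and prices that ignore the winner's bid. Neither is available when $\alpha>0$, and a signal may weaken at every step.

Our first step is to make weak signals sufficient. We place the worst-case PoA example almost exactly at a tie between a *challenger* and an *incumbent*. An arbitrarily small subsidy then lets the incumbent keep its item, which moves the welfare from the PoA bound to the optimum. It remains to control that subsidy with a circuit of constant depth.

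The second step is to make the circuit sound over time. A learner can violate a Boolean gate in many rounds, because it can save in one round and overspend in another. We therefore argue only through linear inequalities between surpluses, which can be summed over rounds. These inequalities lose a constant factor that depends on the payment rule. We absorb that loss by reducing from hitting set, whose hardness gap exceeds every constant.

The soundness proof assumes nothing about the autobidders that represent the variables. Any source of multiple equilibria can therefore play that role, which yields the dichotomy.

### 1.3 Further related work

**Equilibria in autobidding systems.** Conitzer et al. [9] introduced second-price pacing equilibria under budgets, and Li and Tang [15] formulated the RoS version. Recent work establishes tight PPAD-hardness [17] and FIXP-completeness [14, 22] for finding *some* equilibrium. First-price pacing equilibria are essentially unique and tractable [8]; see [1] for more general pay-your-bid mechanisms.

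**Efficiency of equilibria and learning dynamics.** Gaitonde et al. [12] and Lucier et al. [18], building on adaptive pacing [6], guarantee half of the optimal liquid welfare without convergence. Their results cover auctions between first and second price, as well as budgets and random values. Our learning rule is a variant of the RoS algorithm of [18], whose multiplier also records the cumulative surplus. What we add is the exact guarantee for each payment rule when there are no budgets.

**Broader context.** With non-uniform bids, even first price has PoA $2$ [16]. Hybrid payments for quasi-linear bidders are studied in [7]. Roughgarden [21] derives PoA lower bounds from the hardness of the underlying allocation problem. Here that problem is trivial, and the hardness comes from the autobidders' constraints.

## 2 Preliminaries

**Payment rules.** A *payment rule* is a continuous function $p(b_1,b_2)\ge0$, defined for $b_1\ge b_2\ge0$, that is nondecreasing in each argument and satisfies $p(\lambda b_1,\lambda b_2)=\lambda p(b_1,b_2)$ for $\lambda\ge0$ and $p(1,1)=1$. With $\alpha=p(1,0)$, these properties give

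$$\max\{\alpha b_1,b_2\}\le p(b_1,b_2)\le b_1. \tag{1}$$

For $b_2\le b\le b'$ and $b>0$, they also give

$$p(b',b_2)\le \tfrac{b'}{b}\,p(b,b_2)\le p(b,b_2)+b'-b. \tag{2}$$

**Welfare and surplus.** An instance consists of rational values $v_{ij}\ge0$ and a rational cap $M>1$. Every item has positive value to someone, and $V_i:=\sum_jv_{ij}>0$ for every $i$. An item is *private* to $i$ if only $i$ values it.

An *outcome* $(\mathbf m,\mathbf x)$ consists of multipliers $\mathbf m\in[1,M]^n$ and a fractional allocation of each item, in full, among its highest bidders. The price $p_j$ is $p$ applied to the two highest bids on $j$, counted with multiplicity. We write

$$S_i=\sum_jx_{ij}(v_{ij}-p_j),\qquad \mathsf{Wel}=\sum_{i,j}x_{ij}v_{ij},\qquad \mathsf{OPT}=\sum_j\max_iv_{ij}.$$

We call $S_i$ the *surplus* of $i$. By (1), $-(M-1)V_i\le S_i\le V_i$, and $S_i\ge0$ whenever $m_i=1$. The revenue is $\sum_jp_j$.

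**Definition 2.1** (Autobidding equilibrium; cf. [15]). An outcome is an *equilibrium* if every $i$ has $S_i\ge0$, with $S_i=0$ unless $m_i=M$.

**Proposition 2.2.** *An equilibrium exists under every payment rule.*

The PoA is the supremum of $\mathsf{OPT}/\mathsf{Wel}$ over all equilibria of all instances.

**Learning sequences.** For a sequence of $T$ outcomes, let $C_i^{(t)}=\sum_{\tau\le t}S_i^{(\tau)}$. Its welfare and revenue are the averages over rounds.

**Definition 2.3** (Paced sequence). The sequence is *$\beta$-paced* if, for every autobidder $i$:

1. $C_i^{(t)}\ge-\beta TV_i$ for all $t\le T$;
2. at most $\beta T$ rounds have both $C_i^{(t)}>\beta TV_i$ and $m_i^{(t)}<M$.

Repeating an equilibrium gives a $0$-paced sequence. The definition is also met, for large $T$, by any rule that uses multiplier $1$ when its cumulative surplus is nonpositive and multiplier $M$ when that surplus exceeds a threshold of order $o(T)$. The behavior in between may be arbitrary.

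Omitted proofs appear in Appendix A.

## 3 The price of anarchy and a matching learning algorithm

Under first price, every winner in equilibrium has multiplier $1$, so the allocation is efficient. From now on, assume $\alpha<1$. Define

$$R(m)=\frac{2-\alpha m-1/m}{1-\alpha},\qquad \rho=\max_{1\le m\le M}R(m),\qquad \pi(m)=\min\Big\{1,\frac{1-1/m}{1-\alpha}\Big\}.$$

The function $R$ increases on $[1,1/\sqrt\alpha]$ from $1$ to $2/(1+\sqrt\alpha)$, and decreases afterwards. We read $1/\sqrt0$ as $\infty$. Both upper bounds follow from one inequality, in which each surplus is weighted according to its owner's multiplier.

**Lemma 3.1.** *Every outcome satisfies $\mathsf{OPT}\le\rho\,\mathsf{Wel}-\sum_i\pi(m_i)S_i$.*

**Proposition 3.2.** *For cap $M$, the PoA is exactly $\rho$. Its supremum over all caps is $2/(1+\sqrt\alpha)$.*

Now let each autobidder use the update

$$m_i^{(t+1)}=\psi\big(C_i^{(t)}/V_i\big),\qquad \psi(c)=\min\{M,\max\{1,1+\eta c\}\}. \tag{3}$$

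The weight $\pi(m_i)$ is then a function of the cumulative surplus. The weighted surpluses in Lemma 3.1 therefore telescope, up to a discretization error.

**Theorem 3.3.** *For $\beta\in(0,1)$ and a suitable step size $\eta$, rule (3) produces a $\beta$-paced sequence with welfare at least $(1-\beta)\mathsf{OPT}/\rho$ in $O\big(nM^3/((1-\alpha)\beta^2)\big)$ rounds. Surpluses need only be evaluated to inverse-polynomial accuracy.*

When $p$ is efficiently computable, this is an algorithm whose running time is polynomial in the input size, $M$, and $1/\beta$.

## 4 Inapproximability under every payment rule

Throughout this section, fix a payment rule with $\alpha<1$ and a rational cap $1<M\le1/\sqrt\alpha$. Then $\rho=R(M)$ and $\alpha M\le1/M<1$.

**Theorem 4.1.** *For every $\epsilon>0$ there is a constant $\beta>0$ such that it is NP-hard to distinguish between the following cases:*

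- *some equilibrium has welfare at least $(1-\epsilon)\mathsf{OPT}$;*
- *every $\beta$-paced sequence has welfare at most $(1/\rho+\epsilon)\mathsf{OPT}$.*

Theorem 1.2 follows by taking $M$ close to $1/\sqrt\alpha$, or large when $\alpha=0$. The reduction uses finitely many rational constants that depend on $p$, $M$, and $\epsilon$, so it needs no computability assumption on $p$.

**Hitting set.** A label cover instance is a biregular bipartite graph with an alphabet $\Sigma$ and a map $\Pi_e:\Sigma\to\Sigma$ for each edge $e=(v,v')$. A labeling satisfies $e$ if $\Pi_e$ sends the label of $v$ to that of $v'$. For every $\delta>0$ there is a $\Sigma$ for which it is NP-hard to distinguish fully satisfiable instances from those in which at most a $\delta$ fraction of the edges can be satisfied [5, 20]. A version of the Lund–Yannakakis reduction [19] gives the following.

**Lemma 4.2.** *For every positive integer $L$ there are constants $K,K'$ for which the following problem is NP-hard. The input is a hypergraph $(U,\mathcal F)$ with positive rational weights satisfying $\sum_u\omega_u=K$ and $\sum_F\omega_F=K'$. The task is to distinguish:*

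- *YES: some $H\subseteq U$ of weight at most $1$ meets every hyperedge;*
- *NO: every $\xi\in[0,1]^U$ satisfies $\sum_u\omega_u\xi_u+\sum_F\omega_F\big(1-\max_{u\in F}\xi_u\big)\ge L$.*

### 4.1 Sensors and gates

Our instance contains a distinguished autobidder $A$, the *challenger*. It will have positive surplus in every outcome and will therefore be pushed to the cap. It also supplies the fixed competing bids in our gadgets. We describe the gadgets assuming $m_A=M$.

Let $P(s)=p(M,s)$ for $s\in[0,1]$. This is the price paid at the cap for an item of unit value against a competing bid $s$. The only sensitivity we need from the payment rule is the following.

**Lemma 4.3.** *For all $1\le l<h\le M$, there is a rational $s\in(0,1)$ with $P(sl/M)<P(sh/M)$.*

A *gate* is an autobidder $g$ that owns some *sensor* items, one private item, and one *toll* item, as in Table 1. It has a *threshold* $\theta\in[(M+1)/2,M)$. Each sensor has a size $w$, a set $I$ of input autobidders, and parameters $s\in(0,1)$ and $\ell\in[1,M)$.

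*Table 1: The values of the items owned by a gate.*

| | Sensor | Private item | Toll item |
|---|---|---|---|
| Gate $g$ | $w$ | $a$ | $a'$ |
| Each input in $I$ | $ws/M$ | $0$ | $0$ |
| Challenger $A$ | $ws\ell/M^2$ | $0$ | $a'\theta/M$ |

The gate wins its sensors in every outcome, since all other bids on a sensor are below $w$. In particular, serving as an input never affects an autobidder's surplus. The gate wins the toll when $m_g>\theta$ and ties for it when $m_g=\theta$. It always loses money on the toll.

The *reading* of a sensor is

$$P(s)-P\Big(\frac sM\max\big\{\ell,\max_{i\in I}m_i\big\}\Big)\ \ge 0 .$$

It is zero when some input is at the cap, and it is largest when all inputs are at most $\ell$. The *margin* $E_g$ is the surplus that $g$ would obtain at the cap:

$$E_g=c_g+\sum_{\text{sensors}}\text{size}\times\text{reading},$$

where the *offset* is

$$c_g=a(1-\alpha M)-a'\big(p(M,\theta)-1\big)+\sum_{\text{sensors}}w\,\big(1-P(s)\big).$$

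Let $v_g$ be the total value to $g$ of the items it owns.

**Lemma 4.4** (Gates). *There is a constant $\kappa=\kappa(p,M)$ for which the following hold.*

1. *Fix sensors of total size $\bar w$, a target $c$ with $N:=|c|+M\bar w>0$, and any threshold. There are positive rationals $a,a'$ that make $c_g$ arbitrarily close to $c$, with $v_g\le\kappa N$.*
2. *We always have $S_g\ge E_g$. If $m_g>\theta$, then $S_g\le E_g+(M-\theta)v_g$.*
3. *For any input multipliers, $g$ has a* response*: a multiplier and a share of the toll that satisfy its equilibrium conditions. The multiplier is $M$ if $E_g>0$, and at most $\theta$ if $E_g<-(M-\theta)v_g$.*

*If the inputs are random and $g$ makes a fixed choice, parts 2 and 3 hold for the expected surplus and the expected margin.*

The bound on $v_g$ in part 1 does not depend on $\theta$. We can thus make $(M-\theta)v_g$ as small as we like while keeping the offset near its target.

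### 4.2 Switches

**Definition 4.5.** A *switch* is a finite collection of autobidders and items, on which $A$ may also have values, together with an output autobidder $X$ and a rational $\ell\in[1,M)$. It must have two outcomes with $m_A=M$ in which all autobidders other than $A$ satisfy their equilibrium conditions. In the *on* outcome $m_X=M$, and in the *off* outcome $m_X\le\ell$.

The simplest switch is a single autobidder with no items of its own, with $\ell=1$. It suffices for Theorem 4.1. Section 5 uses others.

### 4.3 Putting everything together

Fix a switch and a rational $0<\epsilon<\min\{1,M-1\}$. By Lemma 4.3, choose $s_1$ with $\Delta_1:=P(s_1)-P(s_1\ell/M)>0$. Set

$$D=2\kappa M+\Delta_1,\qquad L=\lceil 6D/\Delta_1\rceil .$$

Take a hypergraph from Lemma 4.2 with this $L$, and fix $0<\gamma<\min\{\Delta_1/2,\ D/(2K)\}$.

**The variables.** For each $u\in U$, create a copy of the switch with output $X_u$, and multiply the values of its items by $\omega_u$. Define $\xi_u\in[0,1]$ so that a sensor with parameters $(s_1,\ell)$ and input $X_u$ has reading $\Delta_1(1-\xi_u)$. Then $\xi_u=1$ when the switch is on and $\xi_u=0$ when it is off. By monotonicity, such a sensor with inputs $\{X_u\}_{u\in F}$ has reading $\Delta_1(1-\max_{u\in F}\xi_u)$.

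**The inverters.** For each $u$, create a gate $Y_u$ with one sensor of size $1$, input $X_u$, and parameters $(s_1,\ell)$. By Lemma 4.4, we can give these gates a common threshold $\theta_1$ and arrange that

$$c_{Y_u}\in(-\Delta_1,-\Delta_1+\gamma],\qquad v_{Y_u}\le2\kappa M,\qquad 2\kappa M(M-\theta_1)\le\gamma .$$

Then multiply all values on the items owned by $Y_u$ by $\omega_u$.

**The judge.** Choose $s_2$ with $\Delta_2:=P(s_2)-P(s_2\theta_1/M)>0$. Choose rationals $w_1,w_2$ with $w_1\Delta_1\ge1$ and $w_2\Delta_2\in[1,2]$. The gate $Z$ has two kinds of sensors:

- for each $u\in U$, one of size $w_2\omega_u$, with input $Y_u$ and parameters $(s_2,\theta_1)$;
- for each $F\in\mathcal F$, one of size $w_1\omega_F$, with inputs $\{X_u\}_{u\in F}$ and parameters $(s_1,\ell)$.

Its offset lies in $[-4,-3]$, and its threshold $\theta_2$ satisfies $(M-\theta_2)v_Z<1$. The sensor sizes of each kind have a constant sum, so these choices do not depend on the hypergraph.

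**Lemma 4.6.** *Suppose $m_A=M$. In the YES case, some setting of the switches, followed by responses of the gates, has $m_Z\le\theta_2$. In the NO case, every outcome satisfies*

$$S_Z\ \ge\ 1+\frac1D\sum_uS_{Y_u}. \tag{4}$$

Inequality (4) is what makes the reduction sound for learning. It holds in each round, whatever the variables do, and it is linear in the surpluses.

**The incumbent.** Let $s_*=\min\{s:p(1,s)=1\}$, which is positive because $\alpha<1$. Let $d=1-p(1,s_*\theta_2/M)>0$, and choose a rational $s_3\in(0,s_*)$ with $1-p(1,s_3)\le\epsilon d$.

The incumbent $B$ has a private item of value in $(0,\epsilon d]$. It also has a *trigger* item, valued $1$ by $B$ and $s_3/M$ by $Z$. The incumbent always wins the trigger, and the price depends on $m_Z$.

Call all the items created so far *control items*. Multiply their values by a rational constant $\eta\in(0,\epsilon]$ so that together they contribute at most $\epsilon$ to $\mathsf{OPT}$.

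**The contested item.** Choose a rational $\delta\in[\eta d/4,\eta d/3]$, and add the two items in Table 2. The rational $a_0$ is chosen so that

$$a_0(1-\alpha M)-(1+\delta)(1-1/M)\in[M\epsilon,\,2M\epsilon]. \tag{5}$$

*Table 2: The two items that determine the welfare.*

| | Private item of $A$ | Contested item |
|---|---|---|
| Challenger $A$ | $a_0$ | $(1+\delta)/M$ |
| Incumbent $B$ | $0$ | $1$ |

At the cap, the challenger bids $1+\delta$ on the contested item, so the incumbent must pay a premium of at least $\delta$ to keep it. It can afford this when $m_Z\le\theta_2$. When $m_Z=M$, it can afford only an $O(\epsilon)$ fraction of the item. Appendix A.3 completes the proof of Theorem 4.1 along these lines.

## 5 Inapproximability without idle autobidders

All gates, as well as $A$ and $B$, have private items. The instance of Section 4 is therefore idle-free as soon as every autobidder in the switch has one. Any instance with two different equilibrium multiplier vectors can be turned into a switch.

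**Theorem 5.1** (Dichotomy). *Fix $p$ and $M$ as in Section 4. At least one of the following holds.*

- *(a) In every idle-free instance with cap $M$, all equilibria have the same multipliers.*
- *(b) Theorem 4.1 holds for idle-free instances.*

In case (a), all equilibria have the same bids and prices. The equilibrium conditions are then linear in the allocation, so a linear program finds the best equilibrium from any given one.

To locate the transition for hybrids, we compare two equilibria at the autobidders whose multipliers differ the most. Comparisons of this kind are familiar from first-price pacing [8]. Here we must also account for the prices set by losing bids.

**Lemma 5.2.** *Let $\lambda>1$, and suppose that $p(\lambda b_1,b_2/\lambda)>p(b_1,b_2)$ whenever $b_1\ge b_2\ge0$ and $b_1>0$. Then no idle-free instance, with any cap, has equilibrium multipliers $\mathbf m,\mathbf m'$ with $\max_i\max\{m_i/m_i',\,m_i'/m_i\}=\lambda$.*

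**Theorem 5.3.** *For the $\alpha$-hybrid, (a) holds for every cap when $\alpha\ge1/2$. When $\alpha<1/2$ is rational, (b) holds for every rational cap $1<M\le1/\sqrt\alpha$.*

Learning sequences have a source of multiplicity that equilibria lack. An autobidder can meet its constraint with a constant multiplier or by oscillating, and a gate can detect the difference.

**Theorem 5.4.** *For every $p$ and $M$ as in Section 4, Theorem 4.1 holds for idle-free instances if its first case is replaced by the following: for every $\beta'>0$, some $\beta'$-paced sequence has welfare at least $(1-\epsilon)\mathsf{OPT}$.*

**Remark 5.5** (Large caps). Consider the $\alpha$-hybrid with $0<\alpha<1/2$ and $M\ge1/\alpha$. No autobidder at the cap has positive surplus, so welfare equals revenue in equilibrium. Lemma 5.2 applies to every $\lambda>(1-\alpha)/\alpha$. Hence any two equilibria of an idle-free instance have prices, and thus welfare, within a factor $(1-\alpha)/\alpha$. Near $\alpha=1/2$ this is smaller than the PoA, so some restriction on the cap in Theorem 5.1 is necessary.

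## 6 Inapproximability for second-price learning dynamics

We now take $p=b_2$ and use the definitions of [4]. A sequence satisfies the *$\beta$-approximate time-average RoS constraints* if $C_i^{(T)}\ge-\beta T$ for all $i$.

The tool in this section is a *conflict item*, valued equally by two autobidders and by nobody else. It is a two-bidder form of the large item in the label assignment gadget of [4]. Its winner breaks even if either multiplier is $1$ and loses money otherwise. We place one on every edge of a conflict graph in the style of Feige et al. [11]. This enforces consistency in most rounds without any AND gadget.

### 6.1 Revenue under time-average RoS constraints

**Theorem 6.1.** *For every $\epsilon>0$, it is NP-hard to approximate the optimal revenue within $n^{1-\epsilon}$. This holds over equilibria, and over sequences satisfying the time-average RoS constraints with $\beta=n^{-3}$.*

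### 6.2 Welfare of responsive learning sequences

An interval $[1,m]$ is *pacing dominated* for $i$ if some $m'>m$ wins only items that multiplier $1$ would also win, whatever the other multipliers and the tie-breaking. Let $m_{\mathrm{safe},i}$ be $1-\mu$ times the supremum of such $m$, where the supremum is taken to be $1$ if there is none. Let $r_i^{(t)}$ be the ratio of cumulative value to cumulative spend.

Fix a constant $c>0$. A sequence is *$(\nu,\beta,\mu)$-responsive* if:

1. it satisfies the $\beta$-approximate time-average RoS constraints;
2. $m_i^{(t)}\ge m_{\mathrm{safe},i}$ for all $i$ and $t$;
3. whenever $s>0$, $t_2-t_1>\nu T$, and $r_i^{(t)}\ge1+s$ for $t_1\le t<t_2$, the average of $m_i^{(t)}$ over $t_1<t\le t_2$ is at least $\min\{M,(1+cs)m_{\mathrm{safe},i}\}$.

**Theorem 6.2.** *For all $\epsilon,c>0$, there are positive constants $\nu,\mu,T_0$ and an inverse-polynomial $\beta$ such that it is NP-hard to approximate within $2-\epsilon$ the optimal welfare of $(\nu,\beta,\mu)$-responsive sequences of length at least $T_0$.*

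The length requirement only excludes sequences too short for condition 3 to have an effect. The factor $2$ is optimal. The largest value for an item is at most the winner's value plus the price, so condition 1 alone gives $\mathsf{OPT}\le2\,\mathsf{Wel}+n\beta$.

## 7 Conclusions and future research

Between first and second price, the uncontested payment $\alpha$ determines both the worst-case welfare of autobidding and the best guarantee obtainable in polynomial time. A simple learning rule already attains that guarantee. Excluding idle autobidders makes equilibrium selection easy for hybrids with $\alpha\ge1/2$, but it does not help with learning sequences.

The exact threshold for a fixed cap above $1/\sqrt\alpha$ remains open, as does the threshold for revenue when $\alpha>0$. It would also be interesting to treat smooth randomized allocation rules. There every bidder wins a share of every item it values, so neither our sensors nor the tie at the contested item is available.

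## A Omitted proofs

### A.1 Proofs from Section 2

**Proof of Proposition 2.2.** Prices are continuous in $\mathbf m$, so $S_i(\mathbf m,\mathbf x)$ is continuous over all multipliers and all fractional allocations. Map $(\mathbf m,\mathbf x)$ to the set of pairs $(\mathbf m',\mathbf x')$ such that $\mathbf x'$ allocates to the highest bidders under $\mathbf m$, and each $m_i'$ maximizes $m_i'S_i(\mathbf m,\mathbf x)$ over $[1,M]$.

This correspondence has a closed graph and nonempty convex values, so Kakutani's theorem gives a fixed point. At that point, $S_i>0$ forces $m_i=M$. Also, $S_i<0$ would force $m_i=1$, which implies $S_i\ge0$. ∎

### A.2 Proofs from Section 3

**Proof of Lemma 3.1.** Consider an item and a winner of it, and normalize the winner's value to $1$. Let $m$ be its multiplier, $b\le m$ the second-highest bid, and $q\ge\max\{\alpha m,b\}$ the price. All multipliers are at least $1$, so the largest value for the item is at most $\max\{1,b\}$. It suffices to prove

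$$\max\{1,b\}\le\rho+\pi(m)(q-1),$$

since the lemma then follows by summing with weights $x_{ij}v_{ij}$.

If $\alpha m\ge1$, then $\pi(m)=1$, and the right side is at least $q\ge\max\{1,b\}$. Otherwise $\pi(m)=(1-1/m)/(1-\alpha)\le1$, and

$$R(m)=1+\pi(m)(1-\alpha m)=m-\pi(m)(m-1).$$

The first expression and $q\ge\alpha m$ give $R(m)+\pi(m)(q-1)\ge1$. The second expression and $q\ge b$ give $R(m)+\pi(m)(q-1)\ge m-\pi(m)(m-b)\ge b$. ∎

**Proof of Proposition 3.2.** The upper bound follows from Lemma 3.1 and $S_i\ge0$.

For the lower bound, take a rational $1<m\le\min\{M,1/\sqrt\alpha\}$. One autobidder has multiplier $m$, a private item of value $a=(1-1/m)/(1-\alpha m)$, and value $1/m$ for a second item. Another has multiplier $1$ and value $1$ for that second item. Resolve the tie in favor of the first autobidder. Both surpluses are zero, so this is an equilibrium, and

$$\frac{\mathsf{OPT}}{\mathsf{Wel}}=\frac{a+1}{a+1/m}=R(m). \tag{6}$$

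If $a$ is irrational, round it down and reduce the first autobidder's share of the tied item accordingly. This changes the ratio arbitrarily little. ∎

**Proof of Theorem 3.3.** Let $\eta$ be a rational between one half and one times $\beta(1-\alpha)/(4nM^2)$, and let $T=\lceil2M/(\eta\beta)\rceil$. Fix $i$, and write $\sigma_t=S_i^{(t)}/V_i$ and $c_t=C_i^{(t)}/V_i$. The autobidder may use any estimate $\hat\sigma_t\in[\sigma_t,\sigma_t+\beta/(2n)]$. It sets $\hat c_t=\sum_{\tau\le t}\hat\sigma_\tau$ and $m_i^{(t)}=\psi(\hat c_{t-1})$.

We always have $\hat\sigma_t\ge-M$, and $\hat\sigma_t\ge0$ whenever $\hat c_{t-1}\le0$. Hence $\hat c_t\ge-M$, and so $c_t\ge-M-\beta T/2\ge-\beta T$. If $c_t>\beta T$, then $\hat c_{t-1}\ge\beta T-1\ge M/\eta$, so $m_i^{(t)}=M$. The sequence is therefore $\beta$-paced.

Define $\Psi(c)=\int_0^c\pi(\psi(y))\,dy$. The integrand is nonnegative and vanishes for $y\le0$, so $\Psi\ge0$. The integrand is also $\eta/(1-\alpha)$-Lipschitz, and $|\hat\sigma_t|\le2M$. Thus

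$$\Psi(\hat c_t)-\Psi(\hat c_{t-1})\le\pi(m_i^{(t)})\hat\sigma_t+\frac{2\eta M^2}{1-\alpha}\le\pi(m_i^{(t)})\sigma_t+\frac\beta n .$$

Summing over $t$ gives $\frac1T\sum_t\pi(m_i^{(t)})S_i^{(t)}\ge-\beta V_i/n\ge-\beta\,\mathsf{OPT}/n$. Averaging Lemma 3.1 over the rounds now yields $\mathsf{OPT}\le\rho\,\mathsf{Wel}+\beta\,\mathsf{OPT}$. ∎

### A.3 Proofs from Section 4

**Proof of Lemma 4.2.** Start from label cover with edge set $E$ and soundness $1/(16L^2)$. Create a vertex $(v,\sigma)$ of weight $\deg(v)/(2|E|)$ for each vertex $v$ and label $\sigma$. For each edge $e=(v,v')$ and each $\Gamma\subseteq\Sigma$, create the hyperedge

$$\{(v,\sigma):\Pi_e(\sigma)\in\Gamma\}\cup\{(v',\sigma):\sigma\notin\Gamma\}$$

with weight $4L/|E|$. Then $K=|\Sigma|$ and $K'=4L\,2^{|\Sigma|}$. A labeling that satisfies all edges gives a hitting set of weight $1$.

For soundness, let $H$ have weight less than $L$, and let $H_v=\{\sigma:(v,\sigma)\in H\}$. The average of $|H_v|+|H_{v'}|$ over the edges is less than $2L$. So at least half of the edges are *light*, meaning that this sum is at most $4L$.

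Suppose $H$ meets every hyperedge of a light edge $e=(v,v')$. Taking $\Gamma=H_{v'}$ shows that $\Pi_e(\sigma)\in H_{v'}$ for some $\sigma\in H_v$. Choosing each label uniformly from the corresponding set then satisfies $e$ with probability at least $1/(4L^2)$. By the soundness of label cover, there are at most $|E|/4$ such edges. Hence at least $|E|/4$ edges have a missed hyperedge, and the missed weight is at least $L$.

This proves the NO inequality for Boolean $\xi$. For general $\xi$, apply it to the sets $\{u:\xi_u>y\}$ and integrate over $y\in[0,1]$. ∎

**Proof of Lemma 4.3.** Suppose not. By continuity, $P(y)=P(yl/h)$ for all $y\in[0,h/M]$. Iterating gives $P(h/M)=P(0)=\alpha M\le1/M$. But (1) gives $P(h/M)\ge h/M>1/M$. ∎

**Proof of Lemma 4.4.** For part 1, let $c'=c-\sum w(1-P(s))$, so that $|c'|\le N$. The choices

$$a'=\frac{2N}{p(M,\theta)-1},\qquad a=\frac{c'+2N}{1-\alpha M}$$

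are positive and give offset exactly $c$. Moreover, $p(M,\theta)-1\ge\theta-1\ge(M-1)/2$. Rational approximations therefore satisfy the claim with $\kappa=2+3/(1-\alpha M)+4/(M-1)$.

For part 2, lowering $m_g$ from $M$ cannot increase the price of anything that $g$ wins. The only item it can lose is the toll, on which its surplus is negative. Hence $S_g\ge E_g$. If $m_g>\theta$, it wins all the items it owns, and by (2) it saves at most $(M-\theta)v_g$ relative to bidding at the cap.

For part 3, raise $m_g$ from $1$ to $\theta$, then raise its share of the toll from $0$ to $1$, and then raise $m_g$ to $M$. Along this path $S_g$ is continuous and starts nonnegative. It either vanishes somewhere or is positive at the end, and either event gives a response. Part 2 gives the stated bounds on its multiplier. The same arguments apply to expectations. ∎

**Proof of Lemma 4.6.** By construction,

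$$-\Delta_1\xi_u<E_{Y_u}/\omega_u\le\gamma-\Delta_1\xi_u .$$

In the YES case, turn on exactly the switches in the hitting set $H$. For $u\notin H$ the margin of $Y_u$ is positive, so it responds with $M$. For $u\in H$ the margin is less than $-\gamma\omega_u$, so it responds with at most $\theta_1$. The judge's reading is therefore $\Delta_2$ on the vertex sensors of $H$ and zero on all other sensors. This gives $E_Z\le-3+2=-1$, and $Z$ responds with at most $\theta_2$.

In the NO case, let $\chi_u$ be the indicator of $m_{Y_u}\le\theta_1$. If $\chi_u=0$, Lemma 4.4 gives $S_{Y_u}/\omega_u\le2\gamma-\Delta_1\xi_u$. If $\chi_u=1$, we have the trivial bound $S_{Y_u}/\omega_u\le2\kappa M$. In both cases,

$$D\chi_u\ge S_{Y_u}/\omega_u+\Delta_1\xi_u-2\gamma .$$

Readings are nonnegative, and $\Delta_1\le D$. Therefore

$$\begin{aligned}
S_Z\ge E_Z&\ge-4+\sum_u\omega_u\chi_u+\sum_F\omega_F\Big(1-\max_{u\in F}\xi_u\Big)\\
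&\ge-4+\frac{\Delta_1}{D}L-\frac{2\gamma K}{D}+\frac1D\sum_uS_{Y_u}\\
&\ge1+\frac1D\sum_uS_{Y_u}.
\end{aligned}$$

This is (4). ∎

**Proof of Theorem 4.1.** The reduction runs in polynomial time, since all its parameters other than the hypergraph weights are constants.

The challenger loses at most $(1+\delta)(1-1/M)$ on the contested item and at most $(M-1)\epsilon$ on the control items. Its private item yields at least $a_0(1-\alpha M)$. By (5), $S_A\ge\epsilon$ in every outcome. We also have $a_0+1\le\mathsf{OPT}\le a_0+1+\epsilon$. Let $x_B$ denote the incumbent's share of the contested item.

*Completeness.* Set $m_A=M$, and set the switches and gates as in Lemma 4.6, so that $m_Z\le\theta_2$. Suppose the incumbent uses multiplier $1+\delta$ and takes the whole contested item. By (2), its surplus on the trigger is at least $\eta(d-\delta)$. Its surplus on its private item is nonnegative. Hence

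$$S_B\ge\eta(d-\delta)-\delta\ge\eta d-2\delta>0.$$

Increase $m_B$ until $S_B=0$ or $m_B=M$. Inputs never win sensors or the trigger, so later choices do not disturb the conditions established earlier. We obtain an equilibrium with $x_B=1$ and welfare at least $a_0+1$.

*Soundness.* Consider a $\beta$-paced sequence in the NO case. In this part, $O(\cdot)$ hides constants that may depend on the parameters of the construction, but not on the hypergraph, $\beta$, or $T$. The quantities $V_A$, $V_B$, $V_Z$, and $\sum_uV_{Y_u}$ are all $O(1)$.

Since $C_A^{(t)}\ge\epsilon t$, the challenger is at the cap in all but $O(\beta T)$ rounds. In every round in which it is at the cap, (4) holds with the constant $1$ replaced by $\eta$, because of the rescaling. In the remaining rounds, both sides are $O(1)$ in absolute value. Summing over rounds and using the prefix constraints of the inverters gives

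$$C_Z^{(t)}\ge\eta t+\frac1D\sum_uC_{Y_u}^{(t)}-O(\beta T)\ge\eta t-O(\beta T)\qquad\text{for all }t.$$

So the judge is also at the cap in all but $O(\beta T)$ rounds.

Suppose that both $A$ and $Z$ are at the cap. The incumbent gains at most $\eta\epsilon d$ from the trigger and at most $\eta\epsilon d$ from its private item. It pays at least $1+\delta$ per unit of the contested item. Thus $S_B\le2\eta\epsilon d-\delta x_B$ in such a round.

The incumbent's constraint at time $T$ now bounds the average of $x_B$ by $2\eta\epsilon d/\delta+O(\beta)\le8\epsilon+O(\beta)$. This is at most $9\epsilon$ for a sufficiently small constant $\beta$. The welfare is then at most

$$a_0+\frac{1+\delta}{M}+9\epsilon+\epsilon\le a_0+\frac1M+11\epsilon .$$

As $\epsilon\to0$, (5) gives $a_0\to(1-1/M)/(1-\alpha M)$. By (6), $(a_0+1)/(a_0+1/M)\to R(M)=\rho$. Running the construction with a sufficiently small $\epsilon$ proves the theorem. ∎

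### A.4 Proofs from Section 5

**Proof of Theorem 5.1.** If (a) fails, some idle-free instance has two equilibria in which an autobidder $i$ uses multipliers $l<h$. Add a gate $X$ with one sensor, which has size $1$, input $i$, parameter $\ell=1$, and parameter $s$ from Lemma 4.3. Both equilibria of the original instance are unaffected, and the reading is strictly larger at $l$ than at $h$.

By Lemma 4.4, we can choose the threshold $\theta$ and the offset so that the margin is positive at $l$ and less than $-(M-\theta)v_X$ at $h$. The corresponding responses are $M$ and at most $\theta$. This is a switch, with $\theta$ in the role of $\ell$, in which every autobidder has a private item. The proof of Theorem 4.1 applies to any switch. ∎

**Proof of Lemma 5.2.** Suppose that such equilibria $(\mathbf m,\mathbf x)$ and $(\mathbf m',\mathbf x')$ exist. Primes refer to the second equilibrium. By symmetry, assume that $Q=\{i:m_i=\lambda m_i'\}$ is nonempty. Every $i\in Q$ has $m_i'<M$, and so $S_i'=0$. We find an $i\in Q$ with $S_i<0$, which is a contradiction.

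Let $J$ be the set of items on which some member of $Q$ has a highest bid under $\mathbf m'$. Let $b'_{1j}\ge b'_{2j}$ be the top two bids on $j$ under $\mathbf m'$. For $j\in J$, the highest bidders under $\mathbf m$ are exactly the members of $Q$ that were highest under $\mathbf m'$. No bid shrinks by more than a factor $\lambda$, so

$$p_j\ge p(\lambda b'_{1j},b'_{2j}/\lambda)>p_j' .$$

Split $J$ into the set $J_1$ of items with a unique highest bidder under $\mathbf m'$ and the set $J_2$ of tied items. Define

$$q_i=\sum_{j\in J_2}x_{ij}b'_{1j},\qquad q_i'=\sum_{j\in J_2}x'_{ij}b'_{1j}.$$

Under $\mathbf m$, the members of $Q$ receive all of $J_2$. Hence some $i\in Q$ has $q_i\ge q_i'$. We compare the surplus of this $i$ in the two equilibria.

- On $J_1$, it wins the same items at strictly higher prices. These include its private item, so its surplus strictly decreases.
- On $J_2$, any item it wins in either equilibrium has $p_j'=b'_{1j}=m_i'v_{ij}$. Its old surplus is $-q_i'(1-1/m_i')$. Its new surplus is at most $-q_i(1-1/m_i')$, which is no larger.
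- Outside $J$, it won nothing before. Suppose it now wins a share of $j$, and let $b=m_i'v_{ij}$. Some other autobidder previously bid more than $b$ and now bids more than $b/\lambda$. Thus $p_j\ge p(\lambda b,b/\lambda)>p(b,b)=b\ge v_{ij}$, and $i$ loses money on $j$.

Together these give $S_i<S_i'=0$. ∎

**Proof of Theorem 5.3.** For the hybrid,

$$p(\lambda b_1,b_2/\lambda)-p(b_1,b_2)=(\lambda-1)\Big(\alpha b_1-\frac{(1-\alpha)b_2}{\lambda}\Big).$$

This is positive whenever $\lambda>\max\{1,(1-\alpha)/\alpha\}$. If $\alpha\ge1/2$, Lemma 5.2 therefore excludes every $\lambda>1$, which proves (a).

Now let $\alpha<1/2$. By Theorem 5.1, it suffices to exhibit an idle-free instance with two equilibrium multiplier vectors. Choose a rational $l$ with $1<l<\min\{M,1/(2\alpha)\}$, and let $h=\min\{M,1/\alpha-l\}$, so that $h>l$. For a small rational $y>0$, set

$$s=\frac{(1+y)(1-\alpha l)}{(1-\alpha)h}.$$

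Since $(1-\alpha l)/(1-\alpha)\le1<l$, we can take $y$ small enough that $sh<l$.

There are two autobidders, each with a private item of value $y$. For $i\in\{1,2\}$, a further item $i$ has value $1$ to autobidder $i$ and value $s$ to the other. At multipliers $(h,l)$, each autobidder $i$ wins item $i$, and

$$S_2=(1+y)(1-\alpha l)-(1-\alpha)sh=0,$$

$$S_1=(1+y)(1-\alpha h)-(1-\alpha)sl=\frac{(1+y)(h-l)\big(1-\alpha(h+l)\big)}{h}\ge0 .$$

The last inequality is an equality unless $h=M$. So $(h,l)$ is an equilibrium, and by symmetry so is $(l,h)$. ∎

**Proof of Theorem 5.4.** Take a gate $G$ with no sensors and a negative offset. It has a response with some multiplier $l<M$. Its surplus is positive at multiplier $1$ and negative at $M$. So there is a $q\in(0,1)$ such that using $M$ with probability $q$, and $1$ otherwise, gives zero expected surplus.

Add a gate $X$ with one sensor of size $1$, input $G$, and a rational parameter $\ell\in[l,M)$. Choose $s$ so that the largest reading $\Delta$ is positive. The reading is $\Delta$ when $G$ uses $l$, and its expectation is $(1-q)\Delta$ when $G$ randomizes. Give $X$ an offset close to $-(1-q/2)\Delta$ and a threshold $\theta$ sufficiently close to $M$. By Lemma 4.4, $X$ responds with $M$ in the first situation. In the second, it has a fixed response of at most $\theta$ with zero expected surplus.

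Use this pair in place of the switch, with $\theta$ in the role of the switch parameter. The resulting instance is idle-free. The soundness proof is unchanged, because it imposes no condition on the switches.

For completeness, an off switch lets $G$ use $M$ exactly in the rounds with $\lfloor qt\rfloor>\lfloor q(t-1)\rfloor$, and $1$ in the other rounds. The number of rounds at $M$ in any prefix differs from $qt$ by less than one. Hence $|C_i^{(t)}|\le MV_i$ for $i\in\{G,X\}$. The output $X$ has a constant multiplier, so all other autobidders can act as in the proof of Theorem 4.1 and meet their equilibrium conditions in every round. The sequence is $\beta'$-paced once $T\ge M/\beta'$. ∎

### A.5 Proofs from Section 6

In both proofs, every conflict item has value $\eta$, and the autobidders that value conflict items win nothing else. In each round, let

$$\Phi=\sum_{\{i,i'\}}\big(\min\{m_i,m_{i'}\}-1\big),$$

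where the sum is over conflicting pairs. The total surplus of these autobidders is $-\eta\Phi$. The time-average RoS constraints therefore imply

$$\frac1T\sum_t\Phi^{(t)}\le\frac{n\beta}{\eta}. \tag{7}$$

Also, at most $\Phi$ conflicting pairs have both multipliers at least $2$.

**Proof of Theorem 6.1.** Take a graph with $n-1$ vertices and independence number $\iota$. Set $M=n$ and $\eta=n^{-2}$. Create an autobidder for each vertex and a conflict item for each edge. Add one further autobidder, the *buyer*. For each vertex $u$, add an item valued $2$ by the buyer and $1/M$ by $u$. The buyer always wins it, at price $m_u/M$.

Put the buyer and a maximum independent set at the cap, and everyone else at $1$. Every conflict item then costs exactly its value. This is an equilibrium with revenue at least $\iota$.

Conversely, in any round at most $\iota+\Phi$ vertices have multiplier at least $2$. With $E$ the edge set, the revenue is at most

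$$(\iota+\Phi)+\frac{2n}{M}+\eta(|E|+\Phi)\le\iota+3+2\Phi .$$

By (7) with $\beta=n^{-3}$, the average revenue is at most $\iota+5\le6\iota$. For every $\epsilon>0$, approximating the independence number of an $N$-vertex graph within $N^{1-\epsilon}$ is NP-hard [13, 23]. The theorem follows. ∎

**Proof of Theorem 6.2.** Let $0<\epsilon<1/10$ be rational. Take label cover with edge set $E$, soundness $\epsilon/8$, and $|\Sigma|\ge2$. Set $M=16/\epsilon$, and choose a rational $0<\delta\le\epsilon/8$ with $(1+c\epsilon/4)(1-\delta)\ge1+\delta$.

For each edge $e$ and label $\sigma$, create an autobidder $(e,\sigma)$. It represents the labels $\sigma$ and $\Pi_e(\sigma)$ at the two endpoints of $e$. Two such autobidders conflict if they give different labels to a common vertex. Choose $\eta$ so that the conflict items have total value $\epsilon$.

Add autobidders $A$ and $B$. For each edge $e$, add an item valued $(1+\epsilon)/|E|$ by $A$ and $1/(M|E|)$ by every $(e,\sigma)$. Finally, add a contested item valued $1$ by $B$ and $(1+\delta)/M$ by $A$. Set

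$$\nu=\tfrac12,\qquad\mu=\delta,\qquad T_0=\frac1{\epsilon\delta},\qquad\beta=\frac{\eta\epsilon^2\delta}{8n}.$$

Autobidder $A$ always wins the edge items, and it can win the contested item only with $m_A\ge M/(1+\delta)$. Thus $m_{\mathrm{safe},A}=(1-\delta)M/(1+\delta)$. No other autobidder has a pacing dominated interval.

*Completeness.* Given a satisfying labeling, put the autobidders $(e,\sigma)$ that agree with it at $M$ and the rest at $1$. Set $m_B=1$ and $m_A=M/(1+\delta)$. Then $A$ has surplus $\epsilon$ on the edge items. It spends this surplus on a fraction at most $2\epsilon$ of the tied contested item.

Every surplus is now zero, so condition 3 is never triggered. Repeating this outcome gives a responsive sequence with welfare at least $2-\epsilon$.

*Soundness.* By (7), at most $\epsilon^2\delta T/8$ rounds have $\Phi\ge1$. In every other round, the autobidders $(e,\sigma)$ with multiplier at least $2$ agree with a single labeling. In such a round the edge items cost at most $\epsilon/8+2/M=\epsilon/4$ in total. They never cost more than $1$, and $A$ never pays more than $1+\delta$ for the contested item.

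Let $t_1=\lceil\epsilon\delta T\rceil$, so that $t_1\le2\epsilon\delta T$. For $t\ge t_1$, the cumulative spend of $A$ is at most

$$t(1+\delta+\epsilon/4)+\epsilon^2\delta T/8\le t(1+\epsilon/2).$$

Its cumulative value is at least $t(1+\epsilon)$, so $r_A^{(t)}\ge1+\epsilon/4$. Condition 3 and the choice of $\delta$ now force $m_A^{(t)}=M$ for all $t>t_1$.

After round $t_1$, the surplus of $B$ is $-\delta x_B^{(t)}$. In each earlier round it is at most $1$. Its RoS constraint gives

$$\delta\sum_{t>t_1}x_B^{(t)}\le t_1+\beta T\le3\epsilon\delta T.$$

The average of $x_B$ over all rounds is thus at most $4\epsilon$. The welfare is at most

$$(1+\epsilon)+4\epsilon+\frac{1+\delta}{M}+\epsilon\le1+7\epsilon .$$

The gap $(2-\epsilon)/(1+7\epsilon)$ tends to $2$ as $\epsilon\to0$. ∎
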